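\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=2.9cm]{geometry}

\newtheorem{itheorem}{Theorem}
\renewcommand{\theitheorem}{\Alph{itheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Rep}{Rep}
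\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\begin{document}

\begin{center}
{\large\bf Indecomposable reduction and Kac's theorem over the integers}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

{\small
\begin{quote}
\noindent{\em Abstract.}
We prove a valuative criterion for indecomposability: if an absolutely indecomposable module over a discretely valued field contains a stable lattice, then it contains one whose reduction is indecomposable. No extension of the field is needed, and the same holds for coherent sheaves on projective schemes. We deduce that every indivisible positive root of every quiver is the dimension vector of a representation by integer matrices which is indecomposable over all fields at once. This is a partial result toward Ringel's problem on tree modules, which we do not solve.
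\end{quote}
}

\tableofcontents

Let $Q$ be a finite quiver. By a theorem of Kac \cite{Kac80,Kac82}, the dimension vectors of the indecomposable representations of $Q$ over an algebraically closed field are the positive roots. The answer is the same for every field, but the proof goes through counting points over finite fields, and does not produce one representation which works for all of them.

Ringel \cite{Rin02} asked whether every positive root is the dimension vector of an indecomposable {\bf tree module}, and of more than one if the root is imaginary. A positive answer which is uniform in the field would have two kinds of content:
\begin{itemize}
\item arithmetically, there would be a representation by integer matrices which stays indecomposable over every field;
\item combinatorially, its matrices would have only $n-1$ non-zero entries, where $n$ is the total dimension.
\end{itemize}
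We prove the first of these for all {\bf indivisible} roots, that is, those whose coordinates have no common factor.

\begin{itheorem}\label{th:A}
Let $d$ be an indivisible positive root of a finite quiver $Q$. There is a representation $L$ of $Q$ by free abelian groups, of rank vector $d$, such that $L\otimes_\Z F$ is absolutely indecomposable for every field $F$. If $d$ is imaginary, there are infinitely many such $L$ which are pairwise non-isomorphic over $\C$.
\end{itheorem}

This falls short of Ringel's question in two ways. We obtain no bound on the number of non-zero entries. Also, for divisible roots we must replace $\Z$ by the ring of integers of a number field; see Section \ref{sec:divisible}.

The published results closest to Theorem \ref{th:A} concern special roots. For real Schur roots, integral forms were constructed by Crawley-Boevey \cite{CB96}, and tree bases by Ringel \cite{Rin98}. Weist \cite{Wei} constructed tree modules for imaginary Schur roots. For arbitrary real roots, Schofield \cite{Sch} showed that the indecomposable representation in characteristic $0$ is defined over $\Q$. The point of Theorem \ref{th:A} is that $d$ need not be a Schur root, and that no prime is excluded.

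It is not hard to find an absolutely indecomposable representation over $\Q$, and any lattice in it will work at all but finitely many primes. We deal with the remaining primes using a statement which has nothing to do with quivers.

\begin{itheorem}\label{th:B}
Let $\cO$ be a discrete valuation ring with fraction field $K$ and residue field $k$, and let $A$ be any $\cO$-algebra. Let $M$ be a finite dimensional, absolutely indecomposable $A\otimes_\cO K$-module which contains an $A$-stable lattice. Then $M$ contains an $A$-stable lattice $L$ such that $L\otimes_\cO k$ is an indecomposable $A$-module.
\end{itheorem}

For irreducible representations, results of this kind are classical. They go back to Thompson \cite{Tho} for finite groups and to Ribet \cite{Rib} in dimension two; see Bella\"iche \cite{Bel} for higher dimensions. For an absolutely irreducible module, the stable lattices form a bounded set up to homothety, and one can look at a lattice on its boundary. For a reducible module this set is unbounded, and the automorphism group of $M$ may itself have unbounded orbits on it.

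Theorem \ref{th:B} is also an analogue of Langton's theorem \cite{Lan} on semistable reduction, and like Ribet and Langton we move between lattices by elementary modifications. Langton's argument is steered by the Harder--Narasimhan filtration, for which there is no substitute here. Indeed, unlike semistability, indecomposability is neither an open nor a closed condition, as one sees from the families of operators
\[
\begin{pmatrix}0&1\\0&t\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}0&t\\0&0\end{pmatrix}.
\]

Our proof minimizes two functions of $L$ in turn. The first is the length of the torsion in a group of self-extensions of $L$. The second is the normalized volume of the intersection of $L$ with a line fixed by all automorphisms of $M$. Both are concave, for the same reason that covolumes are convex in reduction theory \cite{Gra}. The essential step is Lemma \ref{lem:bound}, which bounds the second function in terms of the first using the geometry of the orbit of $M$.

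\subsection*{Notation}

We let $\cO$, $K$ and $k$ be as in Theorem \ref{th:B}, with uniformizer $\pi$ and valuation $\val$. A {\bf lattice} in a finite dimensional $K$-vector space is a finitely generated $\cO$-submodule which spans it, and we write $\bar L=L/\pi L$.

A module or sheaf over a field $F$ is called {\bf absolutely indecomposable} if its endomorphism algebra $E$ satisfies $E/\rad E=F$. This property is preserved by extension of $F$. If $F$ is perfect, it is equivalent to indecomposability over $\bar F$. If $E=F$, we call the module a {\bf brick}.

\section{Volumes of lattices}\label{sec:volumes}

Let $W$ be a finite dimensional $K$-vector space. For a lattice $L\subset W$ and a non-zero vector $w\in W$, put
\[
\val_L(w)=\max\{m\in\Z\mid w\in\pi^mL\}.
\]

\begin{definition}
Let $U\subset W$ be a subspace of dimension $r$, and fix a generator $\omega$ of $\bigwedge^rU$. The {\bf volume} of $U\cap L$ is the integer
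\[
\vol(U\cap L)=\val_{\bigwedge^rL}(\omega).
\]
\end{definition}

The module $U\cap L$ is a direct summand of $L$, so this number depends only on the lattice $U\cap L$ in $U$. For lattices $N'\subset N$ in $U$, the difference $\vol(N)-\vol(N')$ is the length of $N/N'$. Changing $\omega$ adds a constant to all volumes in $U$. Up to such a constant, volume is additive in short exact sequences of lattices.

The only other property we need is concavity. Suppose that $L=\bigoplus_{j\in\Z}L_j$ is a grading by $\cO$-submodules, and for $s\in\Z$ let
\begin{equation}\label{eq:line}
L(s)=\bigoplus_j\pi^{-sj}L_j.
\end{equation}

\begin{lemma}\label{lem:concave}
For every subspace $U\subset W$, the function $s\mapsto\vol(U\cap L(s))$ is concave.
\end{lemma}

\begin{proof}
The grading induces one on $\bigwedge^rL$, and we have $\bigwedge^r(L(s))=(\bigwedge^rL)(s)$. Write $\omega=\sum_j\omega_j$ as a sum of homogeneous components. Then
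\[
\vol(U\cap L(s))=\min_{\omega_j\neq0}\big(\val_{\bigwedge^rL}(\omega_j)+sj\big),
\]
which is a minimum of affine functions of $s$.
\end{proof}

\section{Quiver varieties}\label{sec:quiver}

In this section we construct the representations over $\Q$ to which Theorem \ref{th:B} will be applied. The method is that of Crawley-Boevey \cite{CB01} and Crawley-Boevey and Van den Bergh \cite{CBV}; we only keep track of the field of definition.

Let $I$ be the vertex set of $Q$, and let $\al_i\in\Z^I$ be the coordinate vectors. Put
\[
q(d)=\sum_{i\in I}d_i^2-\sum_{a\colon i\to j}d_id_j,\qquad p(d)=1-q(d),
\]
and let $(\,,)$ be the symmetric form with $(d,d)=2q(d)$. At a vertex $i$ without loops, we have the reflection $s_i(d)=d-(d,\al_i)\al_i$, and the dual reflection $r_i$ of $\Q^I$ defined by $r_i(\la)\cdot s_i(d)=\la\cdot d$. The {\bf fundamental region} consists of the non-zero $d\geq0$ with connected support such that $(d,\al_i)\leq0$ for all $i$. Every positive root $d$ is the start of a chain of positive roots
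\begin{equation}\label{eq:chain}
d=d^{(0)}>d^{(1)}>\dots>d^{(\ell)},\qquad d^{(j+1)}=s_{i_j}d^{(j)}.
\end{equation}
If $d$ is real, this chain ends at a simple root. If $d$ is imaginary, it ends in the fundamental region, and $p(d)\geq1$.

Let $\Rep(Q,d)$ be the space of representations of dimension $d$, with its action of $G_d=\prod_i\GL_{d_i}$. We have the moment map
\[
\mu\colon\Rep(Q,d)\oplus\Rep(Q^{op},d)\to\bigoplus_i\Mat_{d_i},\qquad \mu(x,\xi)=\sum_a[x_a,\xi_a].
\]
We regard $\la\in\Q^I$ as a tuple of scalar matrices. The points of $\mu^{-1}(\la)$ are the modules of dimension $d$ over the {\bf deformed preprojective algebra} $\Pi^\la$. We will use three known facts.

\begin{lemma}[{\cite{Kac80,Kac82}}]\label{lem:kac}
If $d$ is an indivisible vector in the fundamental region, then the bricks form a non-empty Zariski open subset of $\Rep(Q,d)(\C)$.
\end{lemma}

\begin{lemma}[{\cite[\S3]{CB01}}]\label{lem:lift}
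Let $x$ be a representation of $Q$ over a field of characteristic $0$. The linear equation $\mu(x,\xi)=\la$ has a solution $\xi$ if and only if $\sum_i\la_i\tr(a_i)=0$ for all $a\in\End(x)$. In this case, the solutions form an affine space over $\Ext^1(x,x)^*$.
\end{lemma}

\begin{lemma}[{\cite[\S5]{CBH}}]\label{lem:reflect}
If $i$ has no loops and $\la_i\neq0$, there is an equivalence from $\Pi^\la$-modules to $\Pi^{r_i\la}$-modules which acts on dimension vectors by $s_i$.
\end{lemma}

This equivalence replaces the space at $i$ by the kernel of the split surjection onto it from the sum of the neighboring spaces. In particular, it is defined over $\Q$ and commutes with extension of scalars. Moreover, the pairs of modules which correspond under it form a constructible set.

Call $\la$ {\bf generic} for $d$ if $\la\cdot d=0$ and $\la\cdot e\neq0$ for all integer vectors $0<e<d$. In this case all $\Pi^\la$-modules of dimension $d$ are absolutely simple. Thus the points of the {\bf quiver variety}
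\[
\fM_\la(d)=\mu^{-1}(\la)(\C)/\!\!/G_d
\]
are the orbits of a free action of $G_d/\C^*$.

\begin{proposition}\label{prop:rational}
Let $d$ be an indivisible positive root. There is a representation of $Q$ by integer matrices, of dimension $d$, which is absolutely indecomposable over $\Q$. If $d$ is imaginary, there are infinitely many which are pairwise non-isomorphic over $\C$.
\end{proposition}

\begin{proof}
Choose a chain \eqref{eq:chain}. Given $\la\in\Q^I$ with $\la\cdot d=0$, put $\la^{(0)}=\la$ and $\la^{(j+1)}=r_{i_j}\la^{(j)}$. Each $d^{(j)}$ is indivisible, so no $0<e<d^{(j)}$ is proportional to it. By avoiding finitely many proper subspaces, we can therefore arrange that $\la^{(j)}$ is generic for $d^{(j)}$ for every $j$. For $j<\ell$ we have $0<\al_{i_j}<d^{(j)}$, so $\la^{(j)}_{i_j}\neq0$, and Lemma \ref{lem:reflect} applies at each step. Write $d'=d^{(\ell)}$ and $\la'=\la^{(\ell)}$.

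Let $Y\subset\mu^{-1}(\la')$ be the set of pairs $(x',\xi')$ of dimension $d'$ for which $x'$ is a brick. By Lemmata \ref{lem:kac} and \ref{lem:lift}, it is an affine bundle of rank $p(d')=p(d)$ over a non-empty open subset of $\Rep(Q,d')$. It is defined over $\Q$, so $Y(\Q)$ is Zariski dense in $Y$.

Applying the reflections to a point of $Y(\Q)$ gives a rational point $(x,\xi)$ of $\mu^{-1}(\la)$. Suppose that $x$ has a direct summand of dimension $e$ over $\bar\Q$. Applying Lemma \ref{lem:lift} to the projection onto this summand gives $\la\cdot e=0$, so $e=0$ or $e=d$. Thus $x$ is absolutely indecomposable.

Now let $d$ be imaginary. The image of $Y$ in $\fM_{\la'}(d')$ has dimension
\[
\dim\Rep(Q,d')+p(d)-(\dim G_{d'}-1)=2p(d).
\]
On the other hand, consider the points $(x,\xi)$ of $\fM_\la(d)$ with $x$ in a fixed isomorphism class. By Lemma \ref{lem:lift}, they form a constructible set of dimension at most
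\[
(\dim G_d-\dim\End(x))+\dim\Ext^1(x,x)-(\dim G_d-1)=p(d).
\]
The reflections give a constructible bijection $\fM_{\la'}(d')\to\fM_\la(d)$, which preserves the dimensions of constructible sets. Since $p(d)<2p(d)$, the representations $x$ obtained from $Y(\Q)$ lie in infinitely many isomorphism classes over $\C$.

Finally, we clear denominators. Multiplying every arrow of $x$ by a non-zero integer does not change its endomorphism algebra, which proves the first statement. For the second, note that $\{c\in\C^*\mid cx\cong x\}$ is a closed subgroup of $\C^*$. If it is all of $\C^*$ for each of our $x$, then clearing denominators does not change their isomorphism classes. Otherwise it is finite for some $x$, and the integral multiples of that $x$ already lie in infinitely many classes.
\end{proof}

\section{Hecke modifications and indecomposable reduction}\label{sec:hecke}

Let $A$ be an $\cO$-algebra and $M$ a finite dimensional $A\otimes_\cO K$-module. We call a lattice in $M$ {\bf stable} if it is an $A$-submodule.

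\begin{definition}
Let $L$ be a stable lattice, and $\bar L=\bar X\oplus\bar Y$ a decomposition into non-zero $A$-submodules. The preimage $L'\subset L$ of $\bar Y$ is called a {\bf split Hecke modification} of $L$.
\end{definition}

The lattice $L'$ is again stable. Since $L'/\pi L=\bar Y$ and $\pi L/\pi L'\cong L/L'\cong\bar X$, its reduction fits into an exact sequence
\begin{equation}\label{eq:extension}
0\to\bar X\to\bar L'\to\bar Y\to0.
\end{equation}
The following is a more precise form of Theorem \ref{th:B}.

\begin{theorem}\label{th:main}
Suppose that $M$ is absolutely indecomposable. From any stable lattice in $M$, some finite sequence of split Hecke modifications leads to a lattice whose reduction is indecomposable.
\end{theorem}

We give the proof in Section \ref{sec:proof}, after drawing the consequences.

\subsection{The hypotheses}\label{sec:hypotheses}

By \eqref{eq:extension}, if the first reduction lies in a class of modules closed under direct summands and extensions, then so does the last.

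Some hypothesis beyond indecomposability over $K$ is needed. For example, take $\cO=\Z_{(5)}$, $A=\cO[\sqrt{-1}]$ and $M=\Q(\sqrt{-1})$. Every stable lattice is free of rank one over $A$, and its reduction $\F_5\times\F_5$ decomposes.

We also cannot ask that the reduction be absolutely indecomposable. Let $\cO'$ be the ring of integers of the unramified quadratic extension of $\Q_p$, embedded in $\Mat_2(\Z_p)$, and take $A=\cO'+p\Mat_2(\Z_p)$. The module $\Q_p^2$ is absolutely irreducible, and has only one stable lattice up to homothety. The reduction of this lattice decomposes over $\F_{p^2}$.

\subsection{Groups and coherent sheaves}

A continuous representation of a compact group over a non-archimedean local field always has a stable lattice. Taking $A$ to be the group algebra, we can thus remove irreducibility from the statement of Thompson and Ribet that some reduction is indecomposable.

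\begin{corollary}
Every continuous, finite dimensional, absolutely indecomposable representation of a compact group over a non-archimedean local field has a stable lattice with indecomposable reduction.\qed
\end{corollary}

Since Theorem \ref{th:main} only uses split modifications, it also applies to sheaves.

\begin{corollary}\label{cor:sheaves}
Let $X$ be a projective scheme over $\cO$, and $\cF$ an $\cO$-flat coherent sheaf on $X$ whose generic fiber $\cF_K$ is absolutely indecomposable. There is a coherent subsheaf $\cF'\subset\cF$ with $\cF'_K=\cF_K$ whose special fiber $\cF'_k$ is indecomposable. If $\cF_k$ is locally free, pure or Gieseker semistable, then $\cF'_k$ has the same property.
\end{corollary}

\begin{proof}
We pass to Kronecker modules, as in \cite{ACK}. Embed $X$ in $\mathbb{P}^N_\cO$, and choose $m$ so that $\cF_k$ is $m$-regular. For a sheaf $\cG$, let $\Phi(\cG)$ be the representation of the quiver with two vertices and $N+1$ parallel arrows given by the multiplication maps
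\[
H^0(\cG(m))\to H^0(\cG(m+1)).
\]
If $\cG$ is an $m$-regular sheaf over a field, then the graded module $\bigoplus_{j\geq m}H^0(\cG(j))$ has a linear resolution \cite{EG}. In particular, it has generators in degree $m$ and relations in degree $m+1$. Thus $\Phi$ is fully faithful on $m$-regular sheaves over a field.

Let $\cF'$ be any $\cO$-flat coherent sheaf with generic fiber $\cF_K$ and $m$-regular special fiber. By cohomology and base change, $\cF_K$ is $m$-regular, and $\Phi(\cF')$ is a stable lattice in $M=\Phi(\cF_K)$ with reduction $\Phi(\cF'_k)$. By full faithfulness, $M$ is absolutely indecomposable, and every decomposition of $\Phi(\cF'_k)$ comes from a decomposition $\cF'_k=\cG_1\oplus\cG_2$.

Since $\Phi$ is left exact, the corresponding split Hecke modification is $\Phi(\cF'')$, where $\cF''=\ker(\cF'\to\cG_1)$. The sheaf $\cF''$ is $\cO$-flat, and as in \eqref{eq:extension} its special fiber is an extension of $\cG_2$ by $\cG_1$. This fiber is therefore $m$-regular, and it is locally free, pure or semistable whenever $\cF'_k$ is. Thus the whole sequence of modifications given by Theorem \ref{th:main}, starting from $\Phi(\cF)$, comes from subsheaves of $\cF$. The last of these is the desired $\cF'$.
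\end{proof}

\subsection{Integral representations of quivers}

To pass from one prime to all of them, we need to know that only finitely many require attention.

\begin{lemma}\label{lem:almost}
Let $R$ be the ring of integers of a number field $F$. Let $L$ be a representation of $Q$ by free $R$-modules of finite rank such that $L\otimes_RF$ is absolutely indecomposable. Then $L/\fp L$ is absolutely indecomposable for all but finitely many primes $\fp$.
\end{lemma}

\begin{proof}
Every $a\in\End(L)$ is the sum of a scalar $c\in F$ and an element of the radical of $\End(L\otimes_RF)$. The scalar $c$ is an eigenvalue of $a$, so it lies in $R$. Thus $\End(L)=R\oplus J$, where $J$ is a nilpotent ideal.

The module $\End(L)$ is the kernel of a map of finitely generated free $R$-modules. The cokernel of this map has no $\fp$-torsion for almost all $\fp$. For these primes, we have $\End(L/\fp L)=R/\fp\oplus J/\fp J$, and the result follows.
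\end{proof}

\begin{proof}[Proof of Theorem \ref{th:A}]
Let $L_0$ be one of the representations given by Proposition \ref{prop:rational}, and put $M=L_0\otimes\Q$. It suffices to find a suitable lattice $L$ in $M$.

By Lemma \ref{lem:almost}, the set $S$ of primes $p$ for which $L_0/pL_0$ is not absolutely indecomposable is finite. For each $p\in S$, apply Theorem \ref{th:main} to the path algebra of $Q$ over $\Z_{(p)}$. This gives a stable $\Z_{(p)}$-lattice $L_p\subset M$ with indecomposable reduction. Let $L\subset M$ be the $\Z$-lattice whose localization is $L_p$ for $p\in S$, and agrees with that of $L_0$ for $p\notin S$. It is stable under the path algebra, including the vertex idempotents, so it is a representation of $Q$ by free abelian groups of rank vector $d$.

Now fix any prime $p$. Since $L/pL$ is indecomposable, its endomorphism algebra is local. The residue algebra is a finite division ring, and so is a field $\F_{p^f}$. The space at each vertex $i$ is a module over this local algebra, so $f$ divides $d_i$. As $d$ is indivisible, we have $f=1$.

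Thus $L$ is absolutely indecomposable over every prime field, and hence over every field.
\end{proof}

Note that the proof shows more than was claimed: {\em every} absolutely indecomposable representation over $\Q$ of indivisible dimension which has an integral form has one that is absolutely indecomposable at all primes.

\subsection{The divisible case}\label{sec:divisible}

The second example in Section \ref{sec:hypotheses} shows that the last remark needs indivisibility. The obstruction disappears after extending the residue fields.

\begin{proposition}
Let $d$ be any positive root of $Q$. There is a number field with ring of integers $R$, and a representation $L$ of $Q$ by projective $R$-modules of rank vector $d$, such that $L\otimes_RF$ is absolutely indecomposable for every homomorphism from $R$ to a field $F$.
\end{proposition}

\begin{proof}
By Kac's theorem there is an indecomposable representation of dimension $d$ over $\bar\Q$. After multiplying its arrows by an integer, it comes from a representation $L_0$ by free modules over the ring of integers of a number field $F_0$. Let $S$ be the finite set of primes excluded by Lemma \ref{lem:almost}.

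For $\fp\in S$, apply Theorem \ref{th:main} over the maximal unramified extension of the completion $F_{0,\fp}$. This field is discretely valued with algebraically closed residue field, so we obtain a stable lattice whose reduction is absolutely indecomposable. A basis of this lattice is defined over the unramified extension of some finite degree $f_\fp$.

Let $f$ be a common multiple of the $f_\fp$. By the Chinese remainder theorem, there is a monic polynomial of degree $f$ over the integers of $F_0$ which is irreducible modulo every $\fp\in S$. Let $F_1$ be the field obtained by adjoining a root, and $R$ its ring of integers. There is a single prime of $F_1$ above each $\fp\in S$, and the completion there contains the unramified extension of $F_{0,\fp}$ of degree $f_\fp$.

Let $L\subset L_0\otimes F_1$ be the $R$-lattice whose completions are the lattices just chosen at these primes, and those of $L_0\otimes R$ at all others. It is absolutely indecomposable over $F_1$ and over every residue field of $R$, as required.
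\end{proof}

For quivers without oriented cycles, Weist's construction \cite{Wei} supplies tree modules for divisible Schur roots. We do not know whether one can take $R=\Z$ for every divisible root.

\section{The proof of Theorem \ref{th:main}}\label{sec:proof}

Let $M$ be absolutely indecomposable of dimension $n$, and let $L_0\subset M$ be a stable lattice. The case $n=1$ is trivial, so we assume $n\geq2$. Put
\[
\fg=\End_K(M),\qquad E=\End_A(M)=K\oplus\rad E,
\]
and for each lattice $L$ let $\fg_L=\End_\cO(L)\subset\fg$.

The image of $A$ in $\fg$ lies in $\fg_{L_0}$, so it is generated as an $\cO$-module by finitely many operators $x=(x_1,\dots,x_m)$. A lattice is stable exactly when these operators preserve it. For any $y\in\fg^m$, consider the map
\[
\delta_y\colon\fg\to\fg^m,\qquad \delta_y(a)=([a,y_1],\dots,[a,y_m]).
\]
The kernel of $\delta_x$ is $E$. We let $r=n^2-\dim E>0$ be its rank. Finally, since $\rad E$ is nilpotent, we can fix a non-zero vector $u\in M$ which it kills.

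\begin{definition}
For a stable lattice $L$, let $\psi(L)$ be the length of the torsion submodule of the cokernel of $\delta_x\colon\fg_L\to\fg_L^m$, and let
\[
h(L)=n\vol(Ku\cap L)-\vol(L).
\]
\end{definition}

Both functions take integer values and are unchanged by rescaling $L$, and $\psi\geq0$. By the theory of elementary divisors, $\psi(L)$ is also the least valuation of an $r\times r$ minor of $\delta_x$, written in a basis of $L$.

\begin{lemma}\label{lem:formula}
There is a constant $c$ such that every stable lattice satisfies
\[
\psi(L)=\vol(\im\delta_x\cap\fg_L^m)+\vol(E\cap\fg_L)+c.
\]
\end{lemma}

\begin{proof}
The torsion submodule in question is $(\im\delta_x\cap\fg_L^m)/\delta_x(\fg_L)$, so
\[
\psi(L)=\vol(\im\delta_x\cap\fg_L^m)-\vol(\delta_x(\fg_L)).
\]
The exact sequence $0\to E\cap\fg_L\to\fg_L\to\delta_x(\fg_L)\to0$ shows that, up to a constant,
\[
\vol(\delta_x(\fg_L))=\vol(\fg_L)-\vol(E\cap\fg_L).
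\]
The lattices $\fg_L$ are all conjugate under $\GL(M)$, and conjugation has determinant $1$ on $\fg$. Thus $\vol(\fg_L)$ does not depend on $L$.
\end{proof}

\begin{lemma}\label{lem:split}
Let $L$ be a stable lattice with $\bar L=\bar X\oplus\bar Y$, where both summands are non-zero submodules. Let $L'$ and $L''$ be the preimages of $\bar Y$ and $\bar X$ in $L$. Then
\[
\psi(L')+\psi(L'')\leq2\psi(L),\qquad h(L')+h(L'')\leq2h(L),\qquad h(L')\neq h(L).
\]
\end{lemma}

\begin{proof}
Lift the decomposition to a decomposition $L=X\oplus Y$ of $\cO$-modules. Give $X$ degree $1$ and $Y$ degree $0$. In the notation of \eqref{eq:line}, we have $L(s)=\pi^{-s}X\oplus Y$, and so
\[
L'=L(-1),\qquad L''=\pi L(1).
\]
For the induced grading on $\fg_L$, we have $\fg_{L(s)}=\fg_L(s)$. The first inequality now follows by applying Lemma \ref{lem:concave} to both volumes in Lemma \ref{lem:formula}.

Let $a=\dim\bar X$. The function $\vol(L(s))=\vol(L)+sa$ is affine in $s$, so the second inequality follows by applying Lemma \ref{lem:concave} to the line $Ku$. The same formula shows that
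\[
h(L')-h(L)\equiv a\pmod n.
\]
Since $0<a<n$, this difference is not $0$.
\end{proof}

\begin{lemma}\label{lem:bound}
There are constants $N,C\geq0$ such that every stable lattice satisfies
\[
h(L)\geq-N\psi(L)-C.
\]
\end{lemma}

\begin{proof}
Identify $M$ with $K^n$, and let $G=\GL_n$, viewed as an algebraic group over $K$. It acts on $\fg^m$ by conjugation; let $\Omega$ be the orbit of $x$. The scheme-theoretic stabilizer $H$ of $x$ is the group of units of $E$. This is open in an affine space, and therefore smooth, so the orbit map identifies $\Omega$ with $G/H$ as a variety over $K$ \cite[6.7]{Bor}.

Consider the morphism
\[
\phi\colon G\to(K^n)^{\otimes n},\qquad \phi(g)=\frac{(gu)^{\otimes n}}{\det g}.
\]
An element of $H(\bar K)$ has the form $t+\nu$, with $t\in\bar K^*$ and $\nu\in\rad E\otimes\bar K$. It sends $u$ to $tu$, and has determinant $t^n$. Thus $\phi$ is invariant under right multiplication by $H$, and descends to a morphism on $\Omega$, which we also denote by $\phi$.

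The orbit of any geometric point $y$ of $\fg^m$ has dimension equal to the rank of $\delta_y$, since its stabilizer is open in $\ker\delta_y$. The orbits in $\bar\Omega\setminus\Omega$ have dimension less than $r$. Therefore each $r\times r$ minor $\Delta(y)$ of $\delta_y$ vanishes on $\bar\Omega\setminus\Omega$, and the principal open subset of the affine variety $\bar\Omega$ on which $\Delta\neq0$ is contained in $\Omega$. On this subset we can write
\[
\phi=P_\Delta/\Delta^N,
\]
where $P_\Delta$ is a polynomial map on $\fg^m$ with coefficients in $K$. There are only finitely many minors. We can thus use the same $N$ for all of them, and choose $C\geq 0$ so that every coefficient of every $P_\Delta$ has valuation at least $-C$.

Now let $L$ be a stable lattice, and write $L=g^{-1}\cO^n$ with $g\in G(K)$. Stability means that the matrices $y=gxg^{-1}$ have entries in $\cO$. Choose a minor $\Delta$ with $\val\Delta(y)=\psi(L)$. Every coordinate of $\phi(g)=P_\Delta(y)/\Delta(y)^N$ then has valuation at least $-C-N\psi(L)$.

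On the other hand, normalize volumes using $u$ and the standard basis of $K^n$. Then $\vol(Ku\cap L)=\val_{\cO^n}(gu)$ and $\vol(L)=\val\det g$. So the least valuation of a coordinate of $\phi(g)$ is
\[
n\val_{\cO^n}(gu)-\val\det g=h(L).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $\cL$ be the set of lattices obtained from $L_0$ by finite, possibly empty, sequences of split Hecke modifications. Since $\psi$ takes non-negative integer values, it attains its minimum on a non-empty subset $\cL_0\subset\cL$. By Lemma \ref{lem:bound}, the integer-valued function $h$ is bounded below on $\cL_0$. Choose $L\in\cL_0$ at which $h$ is smallest.

Suppose that $\bar L$ decomposes, and let $L',L''\in\cL$ be as in Lemma \ref{lem:split}. Both $\psi(L')$ and $\psi(L'')$ are at least $\psi(L)$, so the first inequality of that lemma shows that $L',L''\in\cL_0$. Then both $h(L')$ and $h(L'')$ are at least $h(L)$, and the second inequality forces $h(L')=h(L)$. This contradicts the last assertion of the lemma. Thus $\bar L$ is indecomposable.
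\end{proof}

This proves Theorem \ref{th:B}, and with it Theorem \ref{th:A}.

\end{document}
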